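# A short proof of Watanabe's rate-distortion theorem for a product of two sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe determined the Heegard–Berger rate-distortion function for a product of two sources whose side information is degraded in opposite directions. We give a short, self-contained proof. The auxiliary random variables are the two decoders' own lookup tables at one coordinate, and the converse is one application of the subadditivity of entropy. The proof also gives a smaller cardinality bound, a convex form of the answer, and the extension to any number of components.

## 1. The theorem

All alphabets are finite, logarithms are binary, and $A-B-C$ denotes a Markov chain. Let $(X_1,Y_1,Z_1)$ and $(X_2,Y_2,Z_2)$ be independent, with

$$X_1-Y_1-Z_1,\qquad X_2-Z_2-Y_2. \tag{1}$$

Take $n$ independent copies. This gives $2n$ independent triples $(X_{it},Y_{it},Z_{it})$, one in each *cell* $(i,t)\in\{1,2\}\times\{1,\dots,n\}$. Write $\mathbf X,\mathbf Y,\mathbf Z$ for the full arrays.

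**Codes.** The encoder sends $S=\varphi(\mathbf X)\in\{1,\dots,M\}$. The first decoder computes an array $(\hat X_{it})$ from $(S,\mathbf Y)$. The second computes $(\tilde X_{it})$ from $(S,\mathbf Z)$. The rate of the code is $\frac1n\log M$. Given distortion measures $\hat d_i,\tilde d_i$ with values in $[0,\infty)$, its four distortions are

$$\frac1n\sum_t\mathbb E\,\hat d_i(X_{it},\hat X_{it}),\qquad \frac1n\sum_t\mathbb E\,\tilde d_i(X_{it},\tilde X_{it})\qquad(i=1,2).$$

Let $\mathbf D=(\hat D_1,\hat D_2,\tilde D_1,\tilde D_2)$. A number $R$ is *achievable* for $\mathbf D$ if, for every $\gamma>0$, some code has rate at most $R+\gamma$ and distortions exceeding those in $\mathbf D$ by at most $\gamma$. Let $R(\mathbf D)$ be the infimum of the achievable $R$. Define $R_{\rm sum}(\hat D,\tilde D)$ in the same way, constraining only the sum of each decoder's two distortions. An infimum or minimum over the empty set is $+\infty$.

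**Test systems.** A *test system* consists of random variables $W_1,U_1,W_2,U_2$ and reconstruction maps

$$\hat X_1(W_1,U_1,Y_1),\quad \tilde X_1(W_1,Z_1),\quad \hat X_2(W_2,Y_2),\quad \tilde X_2(W_2,U_2,Z_2),$$

such that

- **(a)** $(W_i,U_i)-X_i-(Y_i,Z_i)$ for $i=1,2$;
- **(b)** $(W_1,U_1,X_1,Y_1,Z_1)$ and $(W_2,U_2,X_2,Y_2,Z_2)$ are independent.

Its distortions are $\mathbb E\,\hat d_i(X_i,\hat X_i)$ and $\mathbb E\,\tilde d_i(X_i,\tilde X_i)$. Its rate is $\max\{r_Y,r_Z\}$, where

$$\begin{aligned}
r_Y&=I(W_1;X_1|Y_1)+I(W_2;X_2|Y_2)+I(U_1;X_1|Y_1,W_1)+I(U_2;X_2|Z_2,W_2),\\
r_Z&=I(W_1;X_1|Z_1)+I(W_2;X_2|Z_2)+I(U_1;X_1|Y_1,W_1)+I(U_2;X_2|Z_2,W_2).
\end{aligned}$$

Call it *small* if $|\mathcal W_i|\le|\mathcal X_i|+3$ and $|\mathcal U_i|\le|\mathcal X_i|+1$ for $i=1,2$. Let $R^\dagger(\mathbf D)$ be the minimum rate of a small test system with distortions at most $\mathbf D$.

**Theorem 1.** *Under (1), $R(\mathbf D)=R^\dagger(\mathbf D)$, and*

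$$R_{\rm sum}(\hat D,\tilde D)=\min\{R^\dagger(\mathbf D):\ \hat D_1+\hat D_2\le\hat D,\ \ \tilde D_1+\tilde D_2\le\tilde D\}.$$

*Relaxing the cardinality bounds does not change $R^\dagger$.*

With the relaxed bound $|\mathcal U_i|\le|\mathcal X_i|(|\mathcal X_i|+3)+1$, this is Watanabe's theorem [1, Theorem 7].

## 2. Earlier work and what is new

Heegard and Berger [2] proved the direct part for arbitrary side information at two decoders, and the converse for degraded side information. Watanabe's contribution is the converse under (1). His proof has three stages:

1. It redoes the Heegard–Berger converse for $2n$ letters, with auxiliary variables built from the pasts and futures of the side information [1, Lemma 10].
2. It applies that lemma to two different "enhanced" degraded sources.
3. It uses six further Markov chains involving whole blocks to make the two resulting sets of auxiliary variables agree.

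I know of no other published proof of the theorem. The closest later work is by Unal and Wagner [4–6], who derive general lower bounds from the Wyner–Ziv auxiliary variables [3], namely the message together with the side information at all other times. The bound in [4] has the maximum outside the minimum, so it does not supply one test system for both $r_Y$ and $r_Z$. They note the stronger minimax form there and prove it for vector Gaussian sources in [5], remarking that cardinality bounds for its discrete analogue are unclear. These bounds treat $(X_1,X_2)$ as one letter, so a further argument is needed to separate the components.

**What is new** is the proof of the converse in Section 3. It works cell by cell and takes the decoders' lookup tables as the auxiliary variables. This removes all three stages above. There is no degraded-case lemma, no enhanced source, and no ordering of time. The same variables serve for $r_Y$ and $r_Z$ by construction, and their alphabets do not depend on $n$. Times and components are separated in a single step, and (1) is used only afterwards, on single letters. The linear bound on $|\mathcal U_i|$ and the two statements in Section 5 are by-products.

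**Credit for ingredients.** Inequality (3) below is a cellwise, table-valued form of the Unal–Wagner bound, and it uses the chain rule in the same order as they do. Table-valued variables are Shannon's strategies [7], which Willems [8] used for the Wyner–Ziv function (see also [9]). Section 4 uses standard methods: the Carathéodory argument behind the support lemma [10], and the exponential race of Li and Anantharam [11]. It is written out so that the proof relies on no coding theorem.

## 3. The converse

**Proposition 2.** *For every code there is a test system with the same four distortions and with rate at most $\frac1n\log M$.*

*Proof.* **The tables.** Let $T$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Write $(X_i,Y_i,Z_i)$ for the triple in cell $(i,T)$. It has the law of the $i$th source component.

Let $F_i(y)$ be the symbol that the first decoder would output in cell $(i,T)$ if its input $Y_{iT}$ were replaced by $y$, with $S$ and the rest of $\mathbf Y$ unchanged. Define $G_i(z)$ in the same way for the second decoder. The random tables $F_i:\mathcal Y_i\to\hat{\mathcal X}_i$ and $G_i:\mathcal Z_i\to\tilde{\mathcal X}_i$ satisfy

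$$(F_i,G_i)-X_i-(Y_i,Z_i). \tag{2}$$

Indeed, let $O$ consist of $T$ and the triples in the other $2n-1$ cells. Then $O$ is independent of $(X_i,Y_i,Z_i)$, and both tables are functions of $(X_i,O)$.

**The inequality.** We have

$$\begin{aligned}
n\sum_i H(X_i,Y_i|Z_i)&=H(\mathbf X,\mathbf Y|\mathbf Z)\\
&\le\log M+H(\mathbf Y|S,\mathbf Z)+H(\mathbf X|S,\mathbf Y,\mathbf Z)\\
&\le\log M+n\sum_i\big[H(Y_i|S,\mathbf Z,T)+H(X_i|S,\mathbf Y,\mathbf Z,T)\big]\\
&\le\log M+n\sum_i\big[H(Y_i|G_i,Z_i)+H(X_i|F_i,G_i,Y_i,Z_i)\big].
\end{aligned}$$

The first line is independence of the cells. The second is the chain rule with $H(S)\le\log M$. The third is subadditivity over the $2n$ cells. The fourth holds because $(S,\mathbf Z,T)$ determines $(G_i,Z_i)$ and $(S,\mathbf Y,T)$ determines $(F_i,Y_i)$. Rearranging gives

$$\begin{aligned}
\frac1n\log M&\ge\sum_i\big[I(G_i;Y_i|Z_i)+I(F_i,G_i;X_i|Y_i,Z_i)\big]\\
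&=\sum_i\big[I(G_i;X_i|Z_i)+I(F_i;X_i|G_i,Y_i,Z_i)\big].
\end{aligned}\tag{3}$$

The equality uses the chain rule and $I(G_i;X_i,Y_i|Z_i)=I(G_i;X_i|Z_i)$, which follows from (2).

**The test system.** In each component, let $W_i$ be the table of the worse-informed decoder and $U_i$ the table of the better-informed one:

$$(W_1,U_1)=(G_1,F_1),\qquad (W_2,U_2)=(F_2,G_2). \tag{4}$$

By (1) and (2), we have $(W_1,U_1,X_1)-Y_1-Z_1$ and $(W_2,U_2,X_2)-Z_2-Y_2$. So in the last term of (3) we may delete $Z_1$ when $i=1$, and $Y_2$ when $i=2$. The summand for $i=1$ becomes

$$I(W_1;X_1|Z_1)+I(U_1;X_1|Y_1,W_1),$$

and the summand for $i=2$ becomes

$$I(W_2,U_2;X_2|Z_2)=I(W_2;X_2|Z_2)+I(U_2;X_2|Z_2,W_2).$$

Hence $\frac1n\log M\ge r_Z$. Exchanging both the decoders and the components preserves (1) and (4) and turns $r_Z$ into $r_Y$. So $\frac1n\log M\ge r_Y$ for the same variables.

Condition (a) is (2). The reconstructions $U_1(Y_1)$, $W_1(Z_1)$, $W_2(Y_2)$, $U_2(Z_2)$ are the code's actual outputs at time $T$, so they have the code's distortions. Finally, each distortion and each term of $r_Y$ and $r_Z$ involves only one component. Replacing the joint law by the product of its two component marginals therefore changes none of them, and gives (b). ∎

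## 4. The standard parts

### 4.1 Cardinalities

**Proposition 3.** *Every test system can be replaced by a small one without increasing its rate or any distortion.*

*Proof.* We use one fact from linear programming. On a nonempty bounded set of nonnegative vectors defined by $m$ linear equations, an affine function attains its minimum at a vertex, and a vertex has at most $m$ nonzero coordinates.

By symmetry it suffices to treat component 1, and we drop the index. This component enters the rate and distortions through four numbers: its two distortions and

$$I(W;X|Y)+I(U;X|Y,W),\qquad I(W;X|Z)+I(U;X|Y,W).$$

Write its law as $P(w)P(u|w)P(x|u,w)P(y,z|x)$. Any law of this form satisfies (a).

First vary only the factor $P(w)$, subject to the $|\mathcal X|$ linear equations that preserve $P(x)$. These equations also force total mass one. The four numbers are affine in $P(w)$, because $H(X|Y)$ and $H(X|Z)$ stay fixed and everything else is an average over $w$. Hold three of the numbers fixed and minimize the fourth. At most $|\mathcal X|+3$ values of $W$ remain.

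Next, for each remaining $w$, vary only $P(u|w)$, subject to the $|\mathcal X|$ equations that preserve $P(x|w)$. The law of $(W,X,Y,Z)$ stays fixed. So only $I(U;X|Y,W=w)$ and $\mathbb E[\hat d(X,\hat X)\mid W=w]$ can change, and both are affine in $P(u|w)$. Hold one fixed and minimize the other. At most $|\mathcal X|+1$ values of $U$ remain for this $w$. Relabel them within $\{1,\dots,|\mathcal X|+1\}$, separately for each $w$. This is harmless because $U$ is only ever used together with $W$. ∎

### 4.2 The direct part

Watanabe quotes the next proposition from [2, Theorem 2]. We prove it for completeness.

**Proposition 4.** *For every test system, every $\gamma>0$ and all large $n$, some code has rate and distortions exceeding those of the test system by at most $\gamma$.*

**Lemma 5** (after [11]). *Let $V-A-C$ and $\rho>I(V;A|C)$, and let $(A^n,C^n)$ be i.i.d. Using independent shared randomness, an encoder seeing $A^n$ can produce $V^n$ and an index $J\in\{1,\dots,L\}$, where $L=\lceil2^{n\rho}\rceil$, with two properties. Given $(A^n,C^n)$, the law of $V^n$ is $P^n_{V|A}(\cdot|A^n)$. A decoder seeing $(J,C^n)$ recovers $V^n$ with probability tending to one. The encoding rule depends only on $P_{V|A}$, $\rho$ and $n$.*

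*Proof.* Share independent rate-one exponential variables $\xi_{v,j}$, for $v\in\mathcal V^n$ and $1\le j\le L$. Condition on $(A^n,C^n)$, and put $p=P^n_{V|A}(\cdot|A^n)$ and $q=P^n_{V|C}(\cdot|C^n)$. Then $q(v)>0$ whenever $p(v)>0$.

The encoder chooses the pair $(V^n,J)$ minimizing $\xi_{v,j}/p(v)$. The decoder outputs the $v$ minimizing $\xi_{v,J}/q(v)$. To analyze them, recall that for independent rate-one exponentials and constants $c_k\ge0$,

$$\Pr\{\xi_k>c_k\xi_0\text{ for all }k\ge1\}=\mathbb E\,e^{-\xi_0\sum c_k}=\frac1{1+\sum c_k}.$$

The encoder chooses $(v,j)$ when $\xi_{v',j'}>\xi_{v,j}\,p(v')/p(v)$ for all other pairs. Here $1+\sum c_k=L/p(v)$, so $V^n$ has law $p$. The decoder is correct if, in addition, $\xi_{v',j}>\xi_{v,j}\,q(v')/q(v)$ for all $v'\ne v$. These extra requirements increase $\sum c_k$ by at most $1/q(v)$. So, given that $(v,j)$ is chosen, the decoder is correct with probability at least

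$$\frac{L/p(v)}{L/p(v)+1/q(v)}=\Big(1+\frac{p(v)}{L\,q(v)}\Big)^{-1}.$$

Now remove the conditioning. By the law of large numbers, $\frac1n\log\frac{p(V^n)}{q(V^n)}$ tends in probability to $H(V|C)-H(V|A)=I(V;A|C)<\rho$. Hence the success probability tends to one. ∎

*Proof of Proposition 4.* Apply Lemma 5 three times, with independent shared randomness. Each time, take $\rho$ to exceed the stated threshold by $\gamma/4$.

1. Take $V=(W_1,W_2)$ and $A=(X_1,X_2)$. One index serves both $C=(Y_1,Y_2)$ and $C=(Z_1,Z_2)$. By (b), the threshold is $\max\{\sum_iI(W_i;X_i|Y_i),\ \sum_iI(W_i;X_i|Z_i)\}$.
2. Take $V=U_1$, $A=(X_1,W_1)$, $C=(Y_1,W_1)$. The threshold is $I(U_1;X_1|Y_1,W_1)$.
3. Take $V=U_2$, $A=(X_2,W_2)$, $C=(Z_2,W_2)$. The threshold is $I(U_2;X_2|Z_2,W_2)$.

Send all three indices. The thresholds add up to $\max\{r_Y,r_Z\}$, so the rate is as required for large $n$.

By (a) and (b), the sources and the encoder's sequences are jointly i.i.d. with the law of the test system. Each decoder recovers $(W_1^n,W_2^n)$, then its own $U_i^n$, and applies the reconstruction maps letter by letter. By the union bound and the law of large numbers, all four empirical distortions are within $\gamma/2$ of those of the test system, except with probability $\varepsilon_n\to0$. Fix a value of the shared randomness for which this exceptional probability is at most $\varepsilon_n$. The distortion measures are bounded, so the resulting deterministic code has the required expected distortions for large $n$. ∎

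### 4.3 Proof of Theorem 1

Let $K\subset\mathbb R^5$ be the set of vectors (rate, four distortions) of small test systems. There are finitely many choices of reconstruction maps, and for each choice the vector is a continuous function of the channels $P_{W_iU_i|X_i}$. So $K$ is compact, and the minimum defining $R^\dagger$ is attained whenever the constraints are feasible.

Suppose $R$ is achievable for $\mathbf D$. For every $\gamma>0$, Propositions 2 and 3 give a point of $K$ exceeding $(R,\mathbf D)$ by at most $\gamma$ in each coordinate. A limit point as $\gamma\to0$ shows that $R^\dagger(\mathbf D)\le R$.

Conversely, by Proposition 4, $R(\mathbf D)$ is at most the rate of any test system with distortions at most $\mathbf D$, small or not. Thus $R(\mathbf D)=R^\dagger(\mathbf D)$, and relaxing the cardinality bounds changes nothing.

Now apply the same two steps with the two sum constraints in place of the four separate ones. They show that $R_{\rm sum}(\hat D,\tilde D)$ is the least rate among the points of $K$ whose distortions satisfy the sum constraints. This is the stated minimum of $R^\dagger$. ∎

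## 5. Two consequences

**Corollary 6 (convex form).** *Under (1),*

$$R(\mathbf D)=\min\Big[I(F_1,G_1;X_1|Y_1)+I(F_2,G_2;X_2|Z_2)+\max\{I(G_1;Y_1|Z_1),\,I(F_2;Z_2|Y_2)\}\Big].$$

*The minimum is over channels $P_{F_iG_i|X_i}$ from $\mathcal X_i$ to pairs of tables, subject to*

$$\mathbb E\,\hat d_i(X_i,F_i(Y_i))\le\hat D_i,\qquad \mathbb E\,\tilde d_i(X_i,G_i(Z_i))\le\tilde D_i\qquad(i=1,2).$$

*This is a finite-dimensional convex program.*

*Proof.* Such channels define a test system through (4). As computed in Section 3, its $r_Z$ equals the first sum in (3). In that sum, (1) and (2) give $I(G_2;Y_2|Z_2)=0$ and allow the worse observation to be deleted from each $I(F_i,G_i;X_i|Y_i,Z_i)$. Together with the symmetric formula for $r_Y$, this shows that the rate is the bracketed expression. These test systems form a compact family containing all those produced by Proposition 2, so the argument of Section 4.3 applies to them.

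The constraints are linear. Each information term is an average, over the conditioning variable, of mutual informations with a fixed input law and a channel depending linearly on $P_{F_iG_i|X_i}$. Each term is therefore convex, and so is the objective. ∎

**Any number of components.** Suppose there are $k$ independent components, each degraded in either direction. Let $B_i\in\{Y_i,Z_i\}$ be the better observation of $X_i$, and let the decoder holding $B_i$ be the one that uses $U_i$. Then Theorem 1 holds with the rate

$$\max\Big\{\sum_iI(W_i;X_i|Y_i),\ \sum_iI(W_i;X_i|Z_i)\Big\}+\sum_iI(U_i;X_i|B_i,W_i).$$

Indeed, (3) and its mirror image used only the independence of the cells. From there on, each component is treated as component 1 or component 2 was, according to its direction. The case $k=1$ is the two-decoder degraded theorem of Heegard and Berger [2]. The case of two components degraded in the same direction gives the rate formula of [1, Proposition 5].
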